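\documentclass[aps,onecolumn,pra,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathsf{P}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Angle Finding for Generalized Quantum Signal Processing\\ in Nearly Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized quantum signal processing (GQSP) realizes any Laurent polynomial $f$ with $|f|\le1$ on the unit circle, once suitable rotation angles have been computed. The fastest algorithms with proven guarantees assume a gap, $|f|\le 1-\eta$, and take time proportional to $1/\eta$. For a general target of degree $n$ and error $\epsilon$, their cost is therefore about $n/\epsilon$. We remove the gap assumption. Our deterministic algorithm finds angles for every admissible target in $nL\log^2(2n)\polylog L$ bit operations, where $L=O(\log(n/\epsilon))$, using numbers of $O(L\log L)$ bits. This is optimal in both degree and precision, up to a factor polynomial in $\log n$ and $\log\log(1/\epsilon)$. The new step is a computation of the complementary polynomial on a grid of $O(n)$ points, however close $|f|$ comes to one. The same bound holds for ordinary QSP.
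\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quantum signal processing (QSP) applies a polynomial to a block-encoded operator by alternating calls to that operator with single-qubit rotations~\cite{LC17,GSLW19}. Its generalized form, GQSP, allows arbitrary rotations and reaches every Laurent polynomial $f$ bounded by one on the unit circle~\cite{MW24,YY24}. The rotation angles must be computed classically. Direct methods do so in two steps: \emph{completion} finds a polynomial $a$ with $|a|^2+|f|^2=1$, and \emph{decomposition} extracts the angles from the pair.

Yamamoto and Yoshioka~\cite{YY24} adapted Ying's completion by Prony's method~\cite{Ying22} to GQSP. They observed errors of $10^{-13}$ at degrees in the hundreds, for targets scaled by $1/2$, but did not prove an error bound. Rigorous results have since come from the link with the nonlinear Fourier transform~\cite{AMT24,Laneve25}. At degree $n$, the decomposition now takes $O(n\log^2n)$ operations~\cite{NSYL25} at logarithmic precision~\cite{NY26}. The completion is done by the FFT-based method of Refs.~\cite{BS25,ALMTW26}, often called the Weiss algorithm. If $|f|\le1-\eta$ and the allowed error is $\epsilon$, it takes $O(\frac n\eta\log^2\frac{n}{\eta\epsilon})$ operations~\cite{Lin26}.

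The factor $1/\eta$ is the remaining obstacle. A polynomial approximating a projector or a sign function to error $\epsilon$ has $\eta\le\epsilon$, so the bound is exponential in the number of digits requested. Scaling the target down avoids this, but lowers the success probability of the quantum circuit. The limit $\eta\to0$ is called the fully coherent regime, and recent papers describe it as lying outside the guarantees of the fast methods~\cite{DLLS26,Peng26}. Newton's method performs well there in experiments~\cite{DLNW24}. Haah's root-finding method is proved to work there, in cubic time and with $O(n\log(n/\epsilon))$-bit numbers~\cite{Haah19}. Another option is to change the circuit construction~\cite{Ko26}; here we keep the GQSP circuit.

This paper has two results: (i) a completion algorithm whose bit complexity is nearly linear in $n\log\frac1{\eta\epsilon}$, and (ii) as a consequence, an angle finding algorithm for all admissible targets whose bit complexity matches the length of its output up to logarithmic factors. To our knowledge, no earlier algorithm was proved to run in time $n\polylog(n/\epsilon)$ for all targets. Table~\ref{tab:comparison} gives the comparison. The results are theoretical, and we report no numerical experiments.

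\begin{table}[h]
\caption{Proven cost of reaching error $\epsilon$ for an arbitrary target with $|f|\le1$. Here $L=O(\log(n/\epsilon))$, and $\tilde O$ hides powers of $\log n$ and $\log L$.}
\label{tab:comparison}
\begin{ruledtabular}
\begin{tabular}{lll}
Method & Bit operations & Word length\\ \hline
Root finding, ordinary QSP~\cite{Haah19} & $n^3\polylog(n/\epsilon)$ & $O(nL)$\\
Prony's method and carving~\cite{YY24} & no proven error bound & ---\\
Weiss algorithm and fast decomposition~\cite{BS25,ALMTW26,NSYL25,NY26} & $(n/\epsilon)\polylog(n/\epsilon)$ & $O(L)$\\
Theorem~\ref{thm:main} & $\tilde O(n\log(1/\epsilon))$ & $O(L\log L)$\\
Lower bound, Theorem~\ref{thm:lower} & $\Omega(n\log(1/\epsilon))$ & ---
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Let $U(1)$ be the unit circle, with points $w=e^{i\vartheta}$. For a Laurent polynomial, $\|\cdot\|_\infty$ is the maximum modulus on $U(1)$, and $\|\cdot\|_1,\|\cdot\|_2$ are the $\ell^1,\ell^2$ norms of the coefficients. For rows and matrices we take the Euclidean and operator norms pointwise. A bar denotes pointwise conjugation on $U(1)$. Logarithms are natural unless a base is shown.

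\subsection{Generalized QSP}

We use the convention of Ref.~\cite{YY24}. The signal and processing operators are
\begin{equation}
W_0=\begin{pmatrix}w&0\\0&1\end{pmatrix},\qquad W_1=w^{-1}W_0,\qquad
R(\theta,\phi,\lambda)=\begin{pmatrix}e^{i(\lambda+\phi)}\cos\theta&e^{i\lambda}\sin\theta\\ e^{i\phi}\sin\theta&-\cos\theta\end{pmatrix},
\end{equation}
and the operation sequence is
\begin{equation}\label{eq:sequence}
U(w)=R(\theta_{-d_-},\phi_{-d_-},\lambda)\prod_{k=-d_-+1}^{0}W_1R(\theta_k,\phi_k,0)\prod_{k=1}^{d_+}W_0R(\theta_k,\phi_k,0).
\end{equation}
Put $n=d_++d_-\ge1$. We call $f(w)=\sum_{k=-d_-}^{d_+}f_kw^k$ \emph{admissible} if $\|f\|_\infty\le1$. The admissible polynomials are exactly the possible values of $\langle0|U|0\rangle$~\cite{MW24,YY24}.

\subsection{Model of computation}\label{subsec:model}

We count bit operations on a random-access machine. Input coefficients are given in binary, and the algorithm reads as many digits as it needs. Errors are absolute. We write $O^*(X)$ for $O(X\log^cL)$, where $c$ is an absolute constant and $L$ is the precision parameter of the theorem in question. The following published results are used.

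\begin{enumerate}
\item[(F1)] Arithmetic and elementary functions on $s$-bit numbers take $s\polylog s$ bit operations~\cite{Brent76}.
\item[(F2)] Let $s\ge\log_2N$ and let the data be bounded by $2^s$. A discrete Fourier transform of length $N$, a power of two, can be computed to error $2^{-s}$ with $O(N\log N)$ operations on $O(s)$-bit numbers. So can a product of two polynomials of degree less than $N$, which is therefore exact for integer data~\cite{Schonhage82}.
\item[(F3)] Over a commutative ring, a polynomial of degree less than $m$ can be evaluated at $m$ points with $m\polylog m$ ring operations~\cite[Ch.~10]{vzGG}.
\item[(F4)] (Pan~\cite[Theorem 2.1.1]{Pan02}.) Let $q$ be monic of degree $D$ with all roots in the unit disk, and let $\sigma\ge D\log_2D$. Numbers $y_j$ with $\|q-\prod_j(y-y_j)\|_1\le2^{-\sigma}\|q\|_1$ can be computed with $O(D\log^2D\,(\log^2D+\log\sigma))$ operations on $O(\sigma)$-bit numbers.
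\end{enumerate}

Note that (F4) bounds the error of the product and needs no separation between the roots.

\section{Completion on a uniform grid}\label{sec:review}

Let $g(w)=\sum_{|k|\le n}g_kw^k$ be positive on $U(1)$. By the Fej\'er--Riesz theorem there is a unique polynomial $a$ of degree at most $n$ with $|a|^2=g$ on $U(1)$, $a(0)>0$, and no zeros in the closed unit disk. This \emph{outer factor} is given by the classical formula
\begin{equation}\label{eq:outer}
a(z)=\exp\Big(\frac{c_0}2+\sum_{k\ge1}c_kz^k\Big),\qquad c_k=\frac1{2\pi}\int_0^{2\pi}\log g(e^{i\vartheta})\,e^{-ik\vartheta}\,d\vartheta .
\end{equation}
The Weiss algorithm takes $g=1-|f|^2$ and approximates $c_k$ by the trapezoidal rule on $N=O(\frac n\eta\log\frac n{\eta\epsilon})$ points~\cite{BS25,ALMTW26}.

For this rule, some power of $1/\eta$ is unavoidable. Take $1/2\le r<1$ and
\begin{equation}
f=\frac{\sqrt r\,(1+w^n)}{1+r},\qquad a=\frac{1-rw^n}{1+r},\qquad \eta=\frac{(1-\sqrt r)^2}{1+r}.
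\end{equation}
With $N=nN'$ points, the error in $c_0$ is exactly $\frac2{N'}\log(1-r^{N'})$. Its modulus is at least $(1-r)/2=\Theta(\sqrt\eta)$ as long as $N'\le1/(1-r)=\Theta(\eta^{-1/2})$. The cause is that $g$ has zeros very near the circle. Applying (F4) to $w^ng$ would handle these zeros, but needs words of more than $n$ bits and hence quadratic time.

\section{Complexity of angle finding}\label{sec:results}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an admissible $f$ and $0<\epsilon\le1/2$, outputs angles for the sequence~\eqref{eq:sequence} such that
\begin{equation}\label{eq:goal}
\big\|\langle0|U|0\rangle-f\big\|_\infty\le\epsilon .
\end{equation}
With $L=4+\lceil\log_2(n/\epsilon)\rceil$, it uses $O^*(nL\log^2(2n))$ bit operations, on numbers of $O(L\log L)$ bits.
\end{theorem}

The main work lies in the following statement on spectral factorization.

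\begin{theorem}\label{thm:completion}
Let $L\ge\max\{4,\log_2(n+1)\}$ be an integer. Let $g(w)=\sum_{|k|\le n}g_kw^k$ satisfy $2^{-L}\le g\le1$ on $U(1)$, and let $a$ be its outer factor. A polynomial $\tilde a$ of degree at most $n$ with $\|\tilde a-a\|_\infty\le2^{-L}$ can be computed deterministically with $O^*(nL\log(2n))$ bit operations, on numbers of $O(L\log L)$ bits.
\end{theorem}

Up to powers of $\log L$, this is the cost of one FFT of length $n$ at the same precision. Both theorems are proved by the construction in Sec.~\ref{sec:algorithm}. A counting argument shows that Theorem~\ref{thm:main} is nearly optimal.

\begin{theorem}\label{thm:lower}
Any algorithm that achieves~\eqref{eq:goal} for every admissible $f$ outputs at least $2(n+1)\log_2(1/\epsilon)-1$ bits on some input.
\end{theorem}
\begin{proof}
The admissible polynomials form the unit ball of a real normed space of dimension $2(n+1)$. Each output string determines one point $\langle0|U|0\rangle$ of this space, and the balls of radius $\epsilon$ around these points cover the unit ball. Comparing volumes, there are at least $\epsilon^{-2(n+1)}$ different outputs. There are fewer than $2^{\ell+1}$ strings of length at most $\ell$.
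\end{proof}

\section{Angle finding for generalized QSP}\label{sec:algorithm}

\subsection{Overview}

Because $a$ is a polynomial, only $O(n)$ of the coefficients $c_k$ are needed. The integral for $c_k$ contains two factors. The factor $e^{-ik\vartheta}$ is resolved by a grid of $O(n)$ points. The factor $\log g$ is not, but $g$ itself is. We therefore divide the grid into blocks of $O(L)$ points, and on each block we interpolate $g$ and $e^{-ik\vartheta}$ separately. The first interpolant has low degree, so it can be factored cheaply, and its logarithm can then be integrated against polynomials in closed form. This gives one weight per grid point, independent of $k$. A single FFT of the weights yields all the required $c_k$.

The ingredients have precedents. Replacing a polynomial by local approximations whose degree is the number of bits of accuracy, and factoring those with (F4), is Moroz's idea for root isolation~\cite{Moroz21}. The cost of isolation depends on the conditioning of the roots. We need only the integral of a logarithm, and avoid that dependence. Integrating a singular factor exactly against an interpolant is classical product integration~\cite{DR84}, and moving sources onto a uniform grid is the principle of nonuniform FFTs~\cite{DuttRokhlin93}. The recovery of $a$ from finitely many $c_k$ appears in Ref.~\cite{Peng26}. The decomposition algorithm is that of Ref.~\cite{NSYL25}.

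\subsection{Completion}\label{subsec:completion}

This subsection proves Theorem~\ref{thm:completion}. Let $N$ be the least power of two with $N\ge80n$, and $m$ the least power of two with $m\ge8L$. We first compute
\begin{equation}\label{eq:task}
\tilde c_0,\dots,\tilde c_{6n}\quad\text{with}\quad|\tilde c_k-c_k|\le2^{-6L},
\end{equation}
treating $m\le N$ and $m>N$ separately, and then recover $a$.

Let $t_l=l/m$ for $0\le l<m$, and let $\Lambda_l(t)=\prod_{l'\ne l}(mt-l')/(l-l')$ be the Lagrange basis for these nodes. Since $m^m/m!\le e^m$,
\begin{equation}\label{eq:lebesgue}
\sum_l\|\Lambda_l\|_1\le\sum_l\frac{(2m)^{m-1}}{l!\,(m-1-l)!}=\frac{4^{m-1}m^m}{m!}\le2^{4m-2}.
\end{equation}
Three subroutines are needed. Their proofs are in Appendix~\ref{app:completion}.

\begin{lemma}[Factorization]\label{lem:factor}
Let $p\in\C[t]$ have $O(s)$-bit coefficients, with $\deg p\le D$, $1\le D\le s$ and $\|p\|_1\le2^s$. In $Ds\polylog s$ bit operations one can compute dyadic complex numbers $\zeta_1,\dots,\zeta_{2D}$ of $O(s)$ bits such that
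\begin{equation}
P(t)=\kappa\prod_{j=1}^{2D}(t-\zeta_j),\qquad \kappa=2^{-s-1},
\end{equation}
satisfies $\|P-p\|_1\le2^{-s}$. Moreover $|\zeta_j|\le Z$ for a power of two $Z\ge1$ with $Z^D\le2^{5s}$.
\end{lemma}

\begin{lemma}[Power sums]\label{lem:sums}
Let $D\le s$, $|u_j|\le2^s$ and $|\zeta_j|\le Z$ for $1\le j\le D$, where $Z\ge1$ is a power of two and $Z^D\le2^s$. From $O(s)$ bits of each $u_j$ and $\zeta_j$, the sums $\sum_ju_j\zeta_j^k$ for $0\le k<D$ can be computed to error $2^{-s}$ in $Ds\polylog s$ bit operations.
\end{lemma}

\begin{lemma}[Operations on one block]\label{lem:block}
Each of the following tasks takes $m^2\polylog m$ bit operations.
\begin{enumerate}
\item[(a)] Given $O(m)$-bit numbers $|y_l|\le2$, compute $\sum_ly_l\Lambda_l$ to error $2^{-2m}$ in $\|\cdot\|_1$.
\item[(b)] Given the output $P$ of Lemma~\ref{lem:factor} for $D=m$ and $s=4m$, with no zero on $[0,1]$, compute the $m$ integrals $\int_0^1\Lambda_l(t)\log|P(t)|\,dt$ with errors summing to at most $2^{-m}$.
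\end{enumerate}
\end{lemma}

\subsubsection{Fourier coefficients via product integration}

Suppose $m\le N$, and let $J=N/m$. For $0\le j<J$, block $j$ is the arc $\vartheta_j(t)=2\pi(j+t)/J$ with $t\in[0,1]$. Its nodes $\vartheta_j(t_l)=2\pi(jm+l)/N$ are consecutive points of the uniform grid. The algorithm has four steps.

\begin{enumerate}
\item Evaluate $g$ at the $N$ grid points to error $2^{-6m}$ by an FFT.
\item On each block, compute the interpolant $p_j$ of these values by Lemma~\ref{lem:block}(a). By~\eqref{eq:lebesgue}, $\|p_j\|_1\le2^{4m}$. Apply Lemma~\ref{lem:factor} with $D=m$ and $s=4m$ to obtain $P_j$.
\item On each block, use Lemma~\ref{lem:block}(b) to compute the weights
\begin{equation}
\omega_{jm+l}=\frac1J\int_0^1\Lambda_l(t)\log|P_j(t)|\,dt .
\end{equation}
\item Compute $\tilde c_k=\sum_{\nu=0}^{N-1}\omega_\nu e^{-2\pi ik\nu/N}$ for $0\le k\le6n$ by an FFT with error $2^{-m}$.
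\end{enumerate}

To bound the error, let $\psi(\vartheta)$ be a complex function with $|\psi^{(m)}|\le K^m$. We have $\prod_{l<m}|x-l|\le m!$ for $x\in[0,m]$, so the interpolation remainder formula gives
\begin{equation}\label{eq:interp}
\Big|\psi(\vartheta_j(t))-\sum_l\psi(\vartheta_j(t_l))\Lambda_l(t)\Big|\le\Big(\frac{2\pi K}N\Big)^m,\qquad t\in[0,1].
\end{equation}
By Bernstein's inequality this applies to $g(e^{i\vartheta})$ with $K=n$. Write $G_j(t)=g(e^{i\vartheta_j(t)})$. Adding the errors from interpolation, Step 1, Lemma~\ref{lem:block}(a) and Lemma~\ref{lem:factor}, we obtain on $[0,1]$
\begin{equation}
|P_j-G_j|\le12^{-m}+2^{4m-2}2^{-6m}+2^{-2m}+2^{-4m}\le2^{-m}.
\end{equation}
Since $G_j\ge2^{-L}$, the polynomial $P_j$ has no zero on $[0,1]$, as Step 3 requires, and
\begin{equation}\label{eq:logerror}
\big|\log|P_j|-\log G_j\big|\le2^{L+1-m}.
\end{equation}
This is where the smallness of $g$ is paid for, and the price is $L$ extra bits.

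Next fix $k\le6n$. Let $E_j(t)=e^{-ik\vartheta_j(t)}$, and let $I_j=\sum_lE_j(t_l)\Lambda_l$ be its interpolant. Since $12\pi n/N<1/2$, Eq.~\eqref{eq:interp} gives $|I_j-E_j|\le2^{-m}$, and so $|I_j|\le2$. With exact weights,
\begin{equation}
\sum_\nu\omega_\nu e^{-2\pi ik\nu/N}-c_k
=\frac1J\sum_j\int_0^1\Big[(\log|P_j|-\log G_j)\,I_j+(I_j-E_j)\log G_j\Big]dt .
\end{equation}
By~\eqref{eq:logerror} and $|\log G_j|\le L$, the modulus of this is at most $2^{L+2-m}+L2^{-m}\le2^{L+3-m}$. The errors in the weights add at most $2^{-m}$, and so does the final FFT. The total is at most $2^{L+4-m}\le2^{-6L}$, which proves~\eqref{eq:task}.

By~\eqref{eq:lebesgue} and~\eqref{eq:logerror} the weights are bounded by $2^{O(L)}$, so both FFTs use $O(L)$-bit numbers and cost $O^*(nL\log(2n))$. The blocks cost $J\,m^2\polylog m=O^*(nL)$ in total.

\subsubsection{Fourier coefficients at very high precision}

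Suppose $m>N$. Then $L>5n$, and one global factorization is affordable. Round $w^ng(w)$ to error $2^{-8L}$ in $\|\cdot\|_1$, and apply Lemma~\ref{lem:factor} with $D=2n$ and $s=8L$. On $U(1)$ the result satisfies $|\log|P|-\log g|\le2^{L+2-8L}\le2^{-6L-1}$, so it suffices to find the Fourier coefficients of $\log|P|$.

No root $\zeta_j$ lies on $U(1)$. Let $\xi_j=1/\zeta_j$ if $|\zeta_j|>1$, and $\xi_j=\bar\zeta_j$ otherwise. Then $\log|w-\zeta_j|=\log\max\{1,|\zeta_j|\}+\re\log(1-\xi_jw)$ on $U(1)$. The coefficients are therefore
\begin{equation}
\log\kappa+\sum_j\log\max\{1,|\zeta_j|\}\quad(k=0),\qquad-\frac1{2k}\sum_j\xi_j^k\quad(k\ge1).
\end{equation}
We compute them by Lemma~\ref{lem:sums} with $Z=1$ and $s=8L$, padding with zero terms to $D=6n+1$. This gives~\eqref{eq:task} in $O^*(nL)$ bit operations.

\subsubsection{Recovery of the outer factor}

We evaluate~\eqref{eq:outer} on the circle of radius $\rho=2^{-L/n}$, where the series converges quickly. Let $\tilde h(z)=\tilde c_0/2+\sum_{k=1}^{6n}\tilde c_kz^k$. Since $|c_k|\le L$ and $n+1\le2^L$, for $|z|=\rho$ we have
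\begin{equation}
|\tilde h(z)-\log a(z)|\le(6n+1)2^{-6L}+\frac{L\,2^{-6L}}{2^{L/n}-1}\le2^{3-5L}\le2^{-4L-1}.
\end{equation}
As $|a|\le1$ in the disk, it follows that $|e^{\tilde h(z)}-a(z)|\le2^{-4L}$.

Evaluate $\tilde h$ at the points $\rho e^{2\pi i\nu/N}$ by an FFT, exponentiate, and apply the inverse FFT. There is no aliasing, because $\deg a<N$. We obtain $\rho^ka_k$ to error $2^{-4L}$ for $k\le n$, and hence each coefficient $a_k$ to error $2^{-3L}$. The resulting error in $\|\cdot\|_\infty$ is at most $(n+1)2^{-3L}\le2^{-2L}$. Rounding to $O(L)$ bits throughout keeps it below $2^{-L}$. This step costs $O^*(nL\log(2n))$, and Theorem~\ref{thm:completion} is proved. \hfill$\square$

\subsection{Decomposition}\label{subsec:decomposition}

For $\gamma\in\C$ and $\gamma_0,\dots,\gamma_n\in\C$, define
\begin{equation}\label{eq:V}
Q(\gamma)=\frac1{\sqrt{1+|\gamma|^2}}\begin{pmatrix}1&-\bar\gamma\\ \gamma&1\end{pmatrix},\qquad
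V=Q(\gamma_n)W_0Q(\gamma_{n-1})\cdots W_0Q(\gamma_0),
\end{equation}
and let $(B,A)$ be the second row of $V$.

\begin{lemma}\label{lem:decomposition}
Let $b,a$ be polynomials of degree at most $n$ with $|b|^2+|a|^2=1$ on $U(1)$. Suppose $a(0)>0$ and $|a|\ge\beta>0$ on the closed unit disk. Let $\delta>0$ satisfy $\Delta:=160(n+1)^4\beta^{-2}\delta\le1/2$. Given $(b,a)$ to error $\delta$ in $\|\cdot\|_2$, one can compute $\gamma_0,\dots,\gamma_n$ with
\begin{equation}
\|(B,A)-(b,a)\|_\infty\le\Delta,
\end{equation}
using $O(n\log^2(2n))$ operations on $O(\log(1/\delta))$-bit numbers. Real input gives real $\gamma_k$.
\end{lemma}

The algorithm is the inverse nonlinear FFT~\cite{NSYL25}, and its stability at this precision is due to Ni and Ying~\cite{NY26}. We need a version that accepts an inexact pair and bounds the error in the realized polynomial, so Appendix~\ref{app:decomposition} gives a direct proof.

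To convert to the angles of~\eqref{eq:sequence}, write $\gamma_k=e^{i\psi_k}\tan\chi_k$. Then $Q(\gamma_k)=R(\pi-\chi_k,\psi_k,\pi-\psi_k)$, and the second row of $Q(\gamma_n)$ is the first row of $R(\frac\pi2-\chi_n,\psi_n,0)$. The third argument of $R$ acts as a diagonal factor on the left. This factor commutes with $W_0$ and merges into the preceding rotation. With $\psi_{-1}=\pi$, set
\begin{equation}\label{eq:angles}
\lambda=0,\qquad\theta_{-d_-}=\frac\pi2-\chi_n,\qquad\theta_{d_+-k}=\pi-\chi_k\ \ (0\le k<n),\qquad\phi_{d_+-k}=\psi_k-\psi_{k-1}+\pi\ \ (0\le k\le n).
\end{equation}
Since $W_1=w^{-1}W_0$, these angles give $\langle0|U|0\rangle=w^{-d_-}B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon$ is a power of two. Let $b=(1-\epsilon/4)w^{d_-}f$ and $g=1-|b|^2$, so that $\epsilon/4\le g\le1$. The coefficients of $g$ come from one polynomial product. Its outer factor $a$ satisfies $|a|\ge\beta=\sqrt\epsilon/2$ on the closed disk, by the maximum principle for $1/a$.

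Set $\delta=\epsilon^2/(2560(n+1)^4)$. Theorem~\ref{thm:completion}, with precision parameter $\lceil\log_2(2/\delta)\rceil=O(L)$, gives $a$ to error $\delta/2$, and we round $b$ to the same error. Lemma~\ref{lem:decomposition} then gives $\|B-b\|_\infty\le\epsilon/4$. Compute the angles~\eqref{eq:angles} to error $\epsilon/(8(n+1))$ each. By unitarity, this rounding changes $U$ by at most $\epsilon/4$. Including the initial scaling, the total error is at most $3\epsilon/4$. The cost is the sum of those in Theorem~\ref{thm:completion} and Lemma~\ref{lem:decomposition}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Ordinary QSP}

Let $U_\Phi(w)=e^{i\phi_0X}\prod_{k=1}^d\mathrm{diag}(w,w^{-1})\,e^{i\phi_kX}$, where $X$ is the Pauli matrix. This is the $(W_z,S_x)$ convention.

\begin{corollary}
Let $f=\sum_{|k|\le d}f_kw^k$ have real coefficients, parity $d\bmod2$, and $\|f\|_\infty\le1$. Angles with $\|\langle0|U_\Phi|0\rangle-f\|_\infty\le\epsilon$ can be computed within the bounds of Theorem~\ref{thm:main} for $n=d$.
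\end{corollary}
\begin{proof}
Define $b$ by $b(w^2)=(1-\epsilon/4)w^df(w)$. Its complementary outer factor has real coefficients, so we may discard the imaginary part of $\tilde a$. We then obtain real $\gamma_k=\tan\chi_k$. Conjugation by $\mathrm{diag}(-i,1)$ turns $Q(\tan\chi)$ into $e^{i\chi X}$, and $\mathrm{diag}(w,w^{-1})=w^{-1}W_0(w^2)$. Hence $\Phi=(\chi_d-\frac\pi2,\chi_{d-1},\dots,\chi_0)$ gives $\langle0|U_\Phi|0\rangle=w^{-d}B(w^2)$. The error is bounded as before.
\end{proof}

Conjugating by the Hadamard gate and putting $x=(w+w^{-1})/2$ gives the same result in the $(W_x,S_z)$ convention, for real targets specified by their Chebyshev coefficients.

\subsection{Accuracy of the parameters}

Earlier guarantees under a gap assumption also control the error in the parameters $\gamma_k$. We obtain such a guarantee with $1/\eta$ replaced by $\log(1/\eta)$ in the cost. The proof is in Appendix~\ref{app:forward}.

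\begin{corollary}\label{cor:forward}
Let $\|f\|_\infty\le1-\eta$ and $b=w^{d_-}f$, and let $a$ be the outer factor of $1-|b|^2$. The parameters $\gamma_k^\star$ for which $(B,A)=(b,a)$ can be computed to error $\epsilon$ within the bounds of Theorem~\ref{thm:main}, with $L=4+\lceil\log_2\frac n{\eta\epsilon}\rceil$.
\end{corollary}

\subsection{Hamiltonian simulation and filters}

Hamiltonian simulation for time $\tau\ge1$ has the target $e^{-i\tau(w+w^{-1})/2}=\sum_k(-i)^kJ_k(\tau)w^k$, where $J_k$ is the Bessel function. Since $|J_k(\tau)|\le2^{-|k|}$ for $|k|\ge e\tau$, truncation at some order $d=O(\tau+\log(1/\epsilon))$ has error at most $\epsilon/4$. The same bound shows that one FFT of length $O(\tau+L)$ gives the coefficients to $O(L)$ bits. Multiply the truncation by $1-\epsilon/4$ and apply Theorem~\ref{thm:main} with error $\epsilon/2$. In $\tilde O((\tau+\log\frac1\epsilon)\log\frac1\epsilon)$ bit operations we obtain a circuit with error $\epsilon$, $2d$ controlled calls, and no subnormalization. The Prony-based method of Ref.~\cite{YY24} uses $4d$ calls and a scaling factor $1/2$. The count $2d$ is already known~\cite{YY24,Berry24}; our statement concerns the classical cost.

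In that example $g$ is uniformly small, which is a comparatively easy case. Theorem~\ref{thm:main} matters most when $g$ ranges from order $\epsilon$ to order one, as it does for eigenstate filters, threshold functions and amplitude amplification.

\section{Discussion}

We have determined the bit complexity of angle finding up to logarithmic factors. Targets that reach modulus one obey the same bound as targets with a constant gap. Theorem~\ref{thm:completion} also applies outside QSP: after adding a small constant, it gives an approximate Fej\'er--Riesz factorization of any nonnegative trigonometric polynomial in nearly linear time.

Our constants are generous, and the algorithm uses multiprecision arithmetic. We do not claim that it is faster than double-precision codes at moderate degree and accuracy. The blocks are independent and can be treated in parallel. Any factorization routine with polynomial bit complexity can replace (F4), and the total cost then remains $n\polylog(n/\epsilon)$.

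Two questions are left open. One is whether a pair $(b,a)$ with $a$ not outer can be decomposed at the same cost. The other is whether matrix-valued targets can be completed at this cost, since Eq.~\eqref{eq:outer} has no direct matrix analogue.

\appendix

\section{Details on the completion}\label{app:completion}

One rounding estimate is used repeatedly. Suppose $D$ elements of a normed algebra, each of norm at most $C\ge1$, are multiplied along a binary tree, with an error of norm at most $\delta$ at every leaf and internal node. If $2D\delta\le1$, the error at the root is at most
\begin{equation}\label{eq:tree}
C^D\big((1+\delta)^{2D-1}-1\big)\le4D\delta C^D.
\end{equation}
This follows by induction: children with $D_1,D_2$ leaves and errors $e_1,e_2$ give their parent an error of at most $(C^{D_1}+e_1)(C^{D_2}+e_2)-C^{D_1+D_2}+\delta$.

\subsection{Proof of Lemma~\ref{lem:factor}}

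We add a small leading term to bound the roots, much as in the capitalization of Ref.~\cite{Chao20}. Let $Z=2^{\lceil(2s+2)/D\rceil}$, so that $2^{2s+2}\le Z^D\le2^{5s}$, and put
\begin{equation}
q(y)=y^{2D}+\frac{p(Zy)}{\kappa Z^{2D}}.
\end{equation}
The second term has $\ell^1$ norm at most $2^{2s+1}Z^{-D}\le1/2$. A monic polynomial whose other coefficients have $\ell^1$ norm below one has all its roots in the open unit disk. Thus (F4) applies to $q$, and with $\sigma=O(s\log s)$ it gives
\begin{equation}
\Big\|q-\prod_j(y-y_j)\Big\|_1\le\tfrac12Z^{-2D}.
\end{equation}
The same observation shows that $|y_j|<1$. By~\eqref{eq:tree}, we can round the $y_j$ toward zero to $O(s)$ bits while keeping the error at most $Z^{-2D}$.

Set $\zeta_j=Zy_j$. The substitution $y=t/Z$ does not increase $\ell^1$ norms, so $\|P-p-\kappa t^{2D}\|_1\le\kappa$. Hence $\|P-p\|_1\le2\kappa=2^{-s}$. \hfill$\square$

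\subsection{Proof of Lemma~\ref{lem:sums}}

Write $S_k=\sum_ju_j\zeta_j^k$, and let $Y$ be a formal variable with $Y^2=0$. Define polynomials $H_0,H_1$ by
\begin{equation}
H_0(x)+YH_1(x)=\prod_j(1-\zeta_jx+Yu_j),\qquad\text{so that}\qquad\frac{H_1}{H_0}=\sum_j\frac{u_j}{1-\zeta_jx}=\sum_{k\ge0}S_kx^k.
\end{equation}
The norm $\|H_0\|_1+2^{-s}\|H_1\|_1$ is submultiplicative. Each factor has norm at most $Z+2$, and $(Z+2)^D\le2^{3s}$. By~\eqref{eq:tree} and (F2), a balanced tree with $O(s)$-bit numbers gives $H_0$ and $H_1$ to any required error $2^{-O(s)}$.

Let $N'$ be the least power of two greater than $D$, and let $\varrho=Z^{-1}2^{-\lceil5s/D\rceil}$. Evaluate $H_1/H_0$ at the points $\varrho e^{2\pi il/N'}$, using two FFTs and $N'$ divisions. At these points $|H_0|\ge2^{-D}$. An inverse FFT followed by division by $\varrho^k$ gives $S_k+\sum_{l\ge1}S_{k+lN'}\varrho^{lN'}$. For $k<D$, the extra sum has modulus at most
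\begin{equation}
2D\,2^sZ^k(Z\varrho)^{N'}\le2s\,2^{-3s}\le2^{-s-1}.
\end{equation}
Every divisor has modulus at least $2^{-O(s)}$, so $O(s)$ bits keep the rounding error below $2^{-s-1}$. The number of operations is $O(D\log^2(2D))$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:block}}

Put $x=mt$ and $\Pi(x)=\prod_{l<m}(x-l)$. Then
\begin{equation}
\Lambda_l=\frac{\Pi(x)}{(x-l)\,\Pi'(l)},\qquad\Pi'(l)=(-1)^{m-1-l}\,l!\,(m-1-l)!.
\end{equation}
The coefficients of $\Pi$ and the numbers $\Pi'(l)$ are integers of $O(m\log m)$ bits. They can all be computed in $m^2\polylog m$ bit operations.

\emph{Part (a).} The interpolant is the coefficient of $Y$ in $\prod_l(x-l+Yy_l/\Pi'(l))$, where $Y^2=0$. Each factor has $\ell^1$ norm at most $m+2$, and the substitution $x=mt$ enlarges errors by at most $m^m$. By~\eqref{eq:tree}, a balanced tree with $O(m\log m)$-bit numbers suffices. We round the result to $O(m)$ bits.

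\emph{Part (b).} We first compute the moments $\mu_k=\int_0^1t^k\log|P(t)|\,dt$ for $0\le k<m$. No root $\zeta_j$ lies on $[0,1]$, so
\begin{equation}
\lambda_j:=\int_0^1\frac{dt}{t-\zeta_j}=\Log\Big(1-\frac1{\zeta_j}\Big),
\end{equation}
with the principal branch. Integrate by parts and use $t^{k+1}=\zeta^{k+1}+(t-\zeta)\sum_{r=0}^k\zeta^rt^{k-r}$ to get
\begin{equation}\label{eq:moments}
(k+1)\mu_k=\log|P(1)|-\re\Big[\sum_j\lambda_j\zeta_j^{k+1}+\sum_{r=0}^k\frac1{k+1-r}\sum_j\zeta_j^r\Big].
\end{equation}
The $\zeta_j$ are exactly known dyadic numbers of $O(m)$ bits, different from $0$ and $1$. Hence $|\zeta_j|$ and $|1-\zeta_j|$ lie between $2^{-O(m)}$ and $2^{O(m)}$, the branch of the logarithm is decided by exact sign tests, and $|\lambda_j|=O(m)$. By (F1), the $\lambda_j$ and $\log|P(1)|=\log\kappa+\sum_j\log|1-\zeta_j|$ can be computed to $O(m)$ bits within the stated cost.

Two applications of Lemma~\ref{lem:sums}, with $D=2m$ and $s=O(m)$, give the power sums in~\eqref{eq:moments}. The sums over $r$, for all $k$ together, form one polynomial product. We thus obtain $O(m)$-bit numbers $\tilde\mu_k$ with $|\tilde\mu_k-\mu_k|\le2^{-5m}$.

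Let $\mathcal M$ be the linear functional on polynomials of degree less than $m$ with $\mathcal M[t^k]=\tilde\mu_k$. By~\eqref{eq:lebesgue}, the numbers $\mathcal M[\Lambda_l]$ approximate the desired integrals with errors summing to at most $2^{-m-2}$. To compute them all at once, write $\Pi(x)=\sum_r\pi_rx^r$ and define
\begin{equation}
\Omega(y)=\mathcal M\Big[\frac{\Pi(x)-\Pi(y)}{x-y}\Big]=\sum_{r=1}^m\pi_r\sum_{k<r}m^k\tilde\mu_k\,y^{r-1-k}.
\end{equation}
Then $\mathcal M[\Lambda_l]=\Omega(l)/\Pi'(l)$. The coefficients of $\Omega$ come from one exact polynomial product. After scaling by a power of two, these coefficients and the values $\Omega(0),\dots,\Omega(m-1)$ are integers of $O(m\log m)$ bits. We find the values exactly by (F3) in the ring $\Z/2^{s'}\Z$, with $s'=O(m\log m)$. The final $m$ divisions are carried out to error $2^{-2m}$, which keeps the total error below $2^{-m}$. \hfill$\square$

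\section{Details on the decomposition}\label{app:decomposition}

\subsection{Proof of Lemma~\ref{lem:decomposition}}

\emph{Algorithm.} Let $M(\gamma)=Q(\gamma)^\dagger W_0^{-1}$. It is unitary on $U(1)$ and contains only the powers $w^0$ and $w^{-1}$. The following recursive procedure receives a row polynomial $u$ with powers $w^0,\dots,w^{l-1}$. It returns $l$ parameters and an approximation to the product of their matrices $M$.
\begin{itemize}
\item If $l=1$ and $u=(\tilde p,\tilde q)$, return $\gamma\approx\tilde p/\tilde q$ and $M(\gamma)$.
\item Otherwise let $l'=\lceil l/2\rceil$. Call the procedure on the first $l'$ coefficients of $u$, obtaining a matrix $M'$. Call it again on the coefficients of $w^0,\dots,w^{l-l'-1}$ in $uM'$, obtaining $M''$. Return both lists of parameters and $M'M''$.
\end{itemize}
We start with $l=n+1$ and the given approximation to $v=(b,a)$. Every quotient, row and matrix is rounded with error at most $\delta$, measured in $\|\cdot\|_2$ for rows and in $\|\cdot\|_\infty$ for matrices. By (F2) there are $O(n\log^2(2n))$ operations.

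\emph{Rounding errors.} As in Ref.~\cite{NY26}, we regard the computed $\gamma_k$ as prescribed. Define the exact rows
\begin{equation}
u_k=vM(\gamma_0)\cdots M(\gamma_{k-1}),\qquad\|u_k\|_2=1,
\end{equation}
and let $(p_k,q_k)$ be the constant coefficient of $u_k$. By~\eqref{eq:tree} with $C=1$, every returned matrix is within $4(n+1)\delta$ of the exact product.

Consider a call of length $l$ whose first parameter is $\gamma_k$. We compare its input with the coefficients $0,\dots,l-1$ of $u_k$. These determine the coefficients $0,\dots,l-l'-1$ of $u_{k+l'}$, because $M'$ has only the powers $w^{-l'},\dots,w^0$. If the input error is $e\le1$, the first child has error at most $e$. The second has error at most $e+4(n+1)\delta(1+e)+\delta\le e+9(n+1)\delta$. The depth is at most $n$, so leaf $k$ receives $(p_k,q_k)$ with error at most
\begin{equation}
\delta_1=10(n+1)^2\delta .
\end{equation}
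The hypothesis on $\Delta$ implies $4(n+1)\delta_1\le\beta$.

We show by induction that $|q_k|\ge\beta-2k\delta_1\ge\beta/2$. For $k=0$, $q_0=a(0)\ge\beta$. Given the bound for $k$, the divisor at leaf $k$ has modulus at least $\beta/4$. So $\gamma_k$ is well defined, $|\gamma_k|\le9/\beta$, and $|\tilde p-\gamma_k\tilde q|\le2\delta$. Write $(p_k,q_k)Q(\gamma_k)^\dagger=(e_k,q_{k+1})$. Then $|e_k|\le\delta_1+2\delta\le2\delta_1$, and unitarity gives $|q_{k+1}|\ge|q_k|-2\delta_1$. This closes the induction. It also shows that $O(\log(1/\delta))$ bits suffice for all numbers.

Let $\Pj_{<0}$, $\Pj_{\le0}$ and $\Pj_{>0}$ be the projections onto the indicated powers of $w$. We have
\begin{equation}
\Pj_{<0}u_{k+1}=(\Pj_{<0}u_k)M(\gamma_k)+(e_kw^{-1},0).
\end{equation}
Therefore $\|\Pj_{<0}u_{n+1}\|_2\le\delta_2:=2(n+1)\delta_1$. Put $(x,y)=vV^\dagger$. Then $u_{n+1}=(w^{-1}x,y)$, so
\begin{equation}\label{eq:half}
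\|\Pj_{\le0}x\|_2\le\delta_2,\qquad\|\Pj_{<0}y\|_2\le\delta_2 .
\end{equation}

\emph{Use of outerness.} The matrix $V$ is unitary with determinant $w^n$, so its first row is $(w^n\bar A,-w^n\bar B)$. Hence $x=w^{-n}(bA-aB)$ and $y=b\bar B+a\bar A$. Using $|a|^2+|b|^2=1$, we find
\begin{equation}\label{eq:identities}
\bar y=\frac{A-(w^n\bar b)\,x}{a},\qquad x=\frac{(w^{-n}b)\,\bar y-w^{-n}B}{\bar a}.
\end{equation}
The Fourier series of $A$, $w^n\bar b$ and $1/a$ contain only nonnegative powers. The first identity thus gives $\Pj_{<0}\bar y=-\Pj_{<0}[(w^n\bar b/a)\,\Pj_{<0}x]$, and so $\|\Pj_{>0}y\|_2\le\delta_2/\beta$. Likewise $w^{-n}b$, $w^{-n}B$ and $1/\bar a$ contain only nonpositive powers. The second identity gives $\Pj_{>0}x=\Pj_{>0}[(w^{-n}b/\bar a)\,\Pj_{>0}\bar y]$, and so $\|\Pj_{>0}x\|_2\le\delta_2/\beta$.

Let $y_0$ be the constant coefficient of $y$. The four pieces just bounded, including those in~\eqref{eq:half}, are orthogonal. Therefore
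\begin{equation}
\|v-y_0(B,A)\|_2=\|(x,y)-(0,y_0)\|_2\le\delta_3:=2\delta_2/\beta<\beta .
\end{equation}
Both $v$ and $(B,A)$ have norm one, so $||y_0|-1|\le\delta_3$. Also $|a(0)-y_0A(0)|\le\delta_3$, where $a(0)\ge\beta$ and $A(0)=\prod_k(1+|\gamma_k|^2)^{-1/2}>0$. This gives $|y_0/|y_0|-1|\le2\delta_3/\beta$, and hence $|y_0-1|\le3\delta_3/\beta$. Finally,
\begin{equation}
\|v-(B,A)\|_\infty\le\sqrt{n+1}\,\|v-(B,A)\|_2\le\frac{4\sqrt{n+1}\,\delta_3}{\beta}\le\frac{160(n+1)^4\delta}{\beta^2}.
\end{equation}
If the input is real, every step stays real. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:forward}}\label{app:forward}

Here we may take $\beta=\sqrt\eta$. The preceding proof with exact arithmetic shows that $\gamma^\star$ exists. We express the parameters through the linear system of Ref.~\cite{ALMTW26}, which we derive in our notation.

Let $(B,A)$ be the second row of any product~\eqref{eq:V} for which $A$ has no zeros in the closed disk. Let $(B_k,A_k)$ be the second row of $V_k=Q(\gamma_k)W_0\cdots W_0Q(\gamma_0)$. Both entries of $(B,A)V_k^\dagger$ are polynomials, and the first is divisible by $w$. That is, $BA_k-AB_k$ is divisible by $w^{k+1}$, and $B\bar B_k+A\bar A_k$ has no negative powers.

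Divide both expressions by $A$. Let $T$ be the lower triangular Toeplitz matrix of size $k+1$ formed from the Taylor coefficients of $B/A$. On coefficient vectors, the two conditions give $B_k=TA_k$ and $T^\dagger B_k+A_k\in\C|0\rangle$. By~\eqref{eq:V}, the coefficient of $w^k$ in $B_k$ is $\gamma_kA_k(0)$. Therefore
\begin{equation}\label{eq:gamma}
\gamma_k=\frac{\langle k|T(I+T^\dagger T)^{-1}|0\rangle}{\langle0|(I+T^\dagger T)^{-1}|0\rangle}.
\end{equation}

Now run Theorem~\ref{thm:completion} and Lemma~\ref{lem:decomposition} with $\Delta\le\beta/2$. The computed $A$ satisfies $|A|\ge\beta/2$ on the closed disk, so~\eqref{eq:gamma} holds for both the computed and the exact parameters. The two matrices $T$ have norm at most $2/\beta$ and differ by at most $\|B/A-b/a\|_\infty\le4\Delta/\beta^2$. The denominators in~\eqref{eq:gamma} are at least $(1+4/\beta^2)^{-1}$. By the resolvent identity, $|\gamma_k-\gamma_k^\star|\le C\beta^{-c}\Delta$ for absolute constants $C$ and $c$. Choosing $\Delta$ to make this at most $\epsilon$ requires $\log(1/\delta)=O(\log\frac n{\eta\epsilon})$. \hfill$\square$

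\end{document}
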